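\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill\rule{.5em}{.5em}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Counting strong collisions with a sweeping line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N$ colliding spheres in $\R^n$, D.~Serre stated two bounds on weighted sums over the collisions, a binary one and a ternary one, in terms of the total mass and energy. We give a short elementary proof of the binary estimate, in a stronger form and with the constant $6$ in every dimension. The ternary estimate is false as stated. We show that it holds with an extra factor $\sqrt N$, that this factor is optimal, and that it can be removed for the collisions whose adjacent free flights are at least as long as the radius.
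\end{abstract}

\section{The particle models}

The setting is that of \cite{S1}. There are $N$ spheres of radius $a>0$ and mass $m$ in $\R^n$. Each has a velocity and a non-negative internal energy, which change only at collisions. When two spheres collide, their centres $y,y_1$ are at distance $2a$. The incoming velocities $v,v_1$ and the outgoing ones $v',v_1'$ obey
$$(v_1-v)\cdot(y_1-y)<0\le(v_1'-v')\cdot(y_1-y),$$
$$v'+v_1'=v+v_1,\qquad v'-v\parallel y_1-y.$$
The total energy $E>0$, kinetic plus internal, is conserved. Elastic and inelastic spheres are both admitted. As in \cite{S1}, we assume throughout that the collisions are binary and locally finite. Thus a sphere has at most one partner at a given instant, and a bounded time interval contains finitely many collisions.

Put $M=Nm$ and $u=\sqrt{E/M}$. Only two consequences of these laws are needed for the upper bounds. Since $(v_1'-v')-(v_1-v)=2(v-v')$, the impulse is repulsive:
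\begin{equation}\label{eq:rep}
v-v'=v_1'-v_1=\lambda(y_1-y),\qquad\lambda>0.
\end{equation}
Since the internal energies are non-negative, the velocities satisfy at all times
\begin{equation}\label{eq:kin}
\sum_{\alpha=1}^N|v_\alpha(t)|^2\le2Nu^2.
\end{equation}

\section{Results}

A collision produces two {\em kinks}, one in the trajectory of each partner. Theorem 2.1 of \cite{S1} asserts that, for a constant $c_n$ depending only on the dimension,
\begin{equation}\label{eq:bin}
m^2\sum_{\rm kinks}\frac{E|v'-v|^2+M|v\wedge v'|^2}{\sqrt{(E+M|v|^2)(E+M|v'|^2)}}\le c_nME
\end{equation}
and, if $n\ge2$,
\begin{equation}\label{eq:ter}
m^{3/2}\sum_{\rm coll.}\frac{AB}C\le c_nM^{1/2}E^{3/4},
\end{equation}
where
\begin{align*}
A&=\left(E|(v'-v)\wedge(v_1-v)|^2+M|v\wedge v'\wedge v_1|^2\right)^{1/2},\\
B&=\left(4E+M(|v|^2+|v'|^2+|v_1|^2+|v_1'|^2)\right)^{1/4},\\
C&=\left((E+M|v|^2)(E+M|v'|^2)(E+M|v_1|^2)(E+M|v_1'|^2)\right)^{1/4}.
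\end{align*}
This statement cannot be proved in full, because {\em inequality \eqref{eq:ter} is false}. We prove \eqref{eq:bin}, disprove \eqref{eq:ter}, and establish two corrected forms of the latter.

\begin{thm}\label{th:bin}
In every dimension $n\ge1$, every motion satisfies
$$\sum_{\rm kinks}\sqrt{u^2|v'-v|^2+|v\wedge v'|^2}\le6N^2u^2.$$
\end{thm}

\begin{cor}\label{c:bin}
Inequality \eqref{eq:bin} holds with $c_n=6$.
\end{cor}

\begin{thm}\label{th:ter}
Let $n\ge2$ and $N\ge2$.

{\rm(i)} Every motion satisfies
$$m^{3/2}\sum_{\rm coll.}\frac{AB}C\le9\sqrt N\,M^{1/2}E^{3/4}.$$

{\rm(ii)} There is a motion of $N$ elastic spheres, defined for all $t\in\R$ and having exactly $N(N-1)/2$ collisions, all binary, for which
$$m^{3/2}\sum_{\rm coll.}\frac{AB}C\ge\frac19\sqrt N\,M^{1/2}E^{3/4}.$$
In particular, no constant $c_n$ makes \eqref{eq:ter} true.
\end{thm}

A {\em flight} is a maximal straight piece of a trajectory. We measure its length in the space-time coordinates $x=(ut,y)$. For each collision, let $L\in(0,\infty]$ be the length of the shortest of the four flights that begin or end there.

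\begin{thm}\label{th:long}
There is an absolute constant $c$ such that, for $n\ge2$, every motion satisfies
$$m^{3/2}\sum_{\rm coll.}\min\Big(1,\frac La\Big)^{1/2}\,\frac{AB}C\le c\,M^{1/2}E^{3/4}.$$
\end{thm}

\paragraph{Comments.}
\begin{itemize}
\item The proof of Theorem \ref{th:bin} uses the bilinearity of a $2\times2$ determinant and an average over projections. It needs no regularization, no optimal transport and no auxiliary weights.
\item The gap in the proof of \eqref{eq:ter} lies in Section 6 of \cite{S1}. The lower bound for the regularized tensor takes for granted that the flights adjacent to a collision have length at least $a$. For a single kink one could shrink the regularization radius, but for a collision this radius must span two kinks that are $2a$ apart. Theorem \ref{th:long} contains \eqref{eq:ter} under that tacit hypothesis.
\item The example in (ii) has of the order of $N^2$ collisions that are both strong and non-grazing. So the $O(N^{3/2})$ bound on their number, deduced in \cite{S1} from \eqref{eq:ter}, fails too. The example is stable under small changes of the initial data, hence a genericity assumption does not exclude it.
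\end{itemize}

Some weight is unavoidable in such estimates. For elastic spheres the number of collisions is bounded in terms of $N$ \cite{BFK}, but it can be exponentially large \cite{BI,Q}. Virial identities bound the sum of the velocity jumps, though in terms of the initial positions \cite{D}. The closest result to Theorem \ref{th:bin} is Serre's later paper \cite{S2}, which proves it for elastic spheres with an unspecified constant $c_n$; its main theorem has no ternary part. The proofs in \cite{S1,S2}, the only ones we know of, rest on Compensated Integrability \cite{S0}, hence on the Monge--Amp\`ere equation. That of \cite{S2} also uses the solution of Minkowski's problem.

Several ideas below are borrowed. The graph of Section \ref{s:graph} is Serre's. The functional $\Phi$ of Section \ref{s:tools} is an interaction potential in the manner of Glimm \cite{G} and Bony \cite{Bo}; pair potentials have recently been used for stationary networks by Bosch \cite{Bs}. The planar inequality that it yields is classical in substance. It can be read off Maxwell's reciprocal figure \cite{M}, or the dual subdivision of a tropical curve \cite{BIMS}, and it is closely related to the planar determinantal masses of \cite{S2}. Planar inequalities are combined with projections, for another purpose, in \cite{DP,FT}. Linearizing the dynamics near a configuration of touching spheres, as we do in (ii), is a device of \cite{BD,BI}. Finally, the proof of Theorem \ref{th:long} is a discrete version of the transport argument of \cite{S0}, which He and Jian \cite{HJ} have adapted to families of curves.

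\paragraph{Plan of the paper.}
Section \ref{s:graph} associates a balanced graph with the motion. Section \ref{s:tools} proves an inequality for all such graphs, from which Theorem \ref{th:bin} follows in Section \ref{s:bin}. Section \ref{s:ter}, which is not needed for the binary estimate, proves Theorems \ref{th:ter} and \ref{th:long}.

\section{The mass-momentum graph}\label{s:graph}

A {\em balanced graph} in $\R^d$ consists of finitely many nodes and straight edges. An edge is either a segment joining two nodes or a half-line issuing from a node. Each edge $J$ carries a non-zero vector $\pm Q_J$ parallel to it. Exactly three edges end at each node, and their vectors, oriented along the edges away from the node, add up to zero. Edges may cross or overlap, and distinct nodes may occupy the same point.

Fix two times $t_-<t_+$ at which no collision occurs. It is enough to prove the upper bounds for the collisions in $(t_-,t_+)$, since the bounds do not depend on this interval. Discard the spheres that do not collide during it, and continue the other trajectories as straight lines before $t_-$ and after $t_+$. In the coordinates $x=(ut,y)$, a flight with velocity $v$ is parallel to
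$$V=(u,v)\in\R^{1+n}.$$

The nodes of our graph are the kinks. Its edges are the flights, each carrying its vector $\pm V$, and the segments $[x,x_1]$ that join the two kinks of a collision (the {\em collitons} of \cite{S1}), each carrying $\pm(V-V')$. By \eqref{eq:rep}, the vector $V-V'=V_1'-V_1$ points from $x$ to $x_1$. The outward vectors are therefore
$$-V,\ V',\ V-V'\quad\hbox{at }x,\qquad\qquad-V_1,\ V_1',\ V_1-V_1'\quad\hbox{at }x_1,$$
and the graph is balanced.

The half-lines carry the vectors $V_\alpha(t_\pm)$. By \eqref{eq:kin} we have $\sum_\alpha|V_\alpha(t)|^2\le3Nu^2$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rays}
\sum_{\text{half-lines}}|Q_J|\le2\sqrt3\,Nu.
\end{equation}

\section{Two tools}\label{s:tools}

\subsection{Exterior products and random projections}

Recall that $|Z_1\wedge\cdots\wedge Z_k|$ is the $k$-dimensional volume of the parallelepiped spanned by $Z_1,\ldots,Z_k\in\R^d$, where $k\le d$. Let $\Lambda$ be a $k\times d$ matrix with independent standard Gaussian entries. For $0<p\le1$,
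\begin{equation}\label{eq:gauss}
\EE\,|\det(\Lambda Z_1,\ldots,\Lambda Z_k)|^p=\gamma_{k,p}\,|Z_1\wedge\cdots\wedge Z_k|^p,
\end{equation}
where $\gamma_{k,p}\in(0,\infty)$ depends only on $k$ and $p$. Indeed, the law of $\Lambda$ is invariant under rotations of $\R^d$, so we may assume that the $Z_j$ lie in $\R^k\times\{0\}$. The formula then follows from the multiplicativity of the determinant.

\subsection{The sweeping inequality}

The three vectors at a node $K$ add up to zero. Hence $w(K):=|Q\wedge Q'|$ is the same for any two of them.

\begin{lemma}\label{l:sweep}
Every balanced graph in $\R^d$, $d\ge2$, satisfies
$$\sum_{{\rm nodes}}w(K)\le\sum_{\{J,J'\}}|Q_J\wedge Q_{J'}|,$$
where the right-hand sum runs over the unordered pairs of half-lines.
\end{lemma}

\bepr
Suppose first that $d=2$ and that no edge is vertical. Orient every $Q_J$ to the right. Call $s$ {\em critical} if it is the abscissa of a node or of a common point of two non-parallel edges. For non-critical $s$, consider the edges that meet the vertical line of abscissa $s$, and set
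$$\Phi(s)=\sum_{J\text{ below }J'}\det(Q_J,Q_{J'}).$$
A term is negative if the two edges converge towards the right, positive if they diverge, and zero if they are parallel. There are finitely many critical values, and $\Phi$ is constant between them.

Let $s$ be critical. For a point $p$ of the graph with abscissa $s$, let $I_p^-$ (resp.\ $I_p^+$) be the set of edges that contain $p$ and extend to its left (resp.\ right). Because the graph is balanced,
$$\sum_{J\in I_p^-}Q_J=\sum_{J\in I_p^+}Q_J=:Q_p.$$
The edges of $I_p^-$ converge to $p$, and those of $I_p^+$ diverge from it. Grouping the terms of $\Phi$ by bilinearity, we get
$$\Phi(s\pm0)=\sum_{p\text{ below }p'}\det(Q_p,Q_{p'})\ \pm\ \sum_p\ \sum_{\{J,J'\}\subset I_p^\pm}|\det(Q_J,Q_{J'})|.$$
The first sum is the same on both sides and cancels in the jump. Two of the three edges at a node $K$ lie on the same side of it, and this pair contributes $w(K)$ to the jump. Distinct nodes give distinct terms, since an edge has at most one left end and one right end. Adding all the jumps, we obtain
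$$\sum_Kw(K)\le\Phi(+\infty)-\Phi(-\infty).$$
The right-hand side involves only pairs of half-lines, each pair at most once. This proves the lemma in this case.

In general, let $\Lambda$ be a Gaussian $2\times d$ matrix. Almost surely every $\Lambda Q_J$ has a non-zero first coordinate. Then $\Lambda$ maps the graph to a planar balanced graph without vertical edges. Apply the planar inequality to it, take expectations by means of \eqref{eq:gauss}, and divide by $\gamma_{2,1}$.
\enpr

\section{The binary estimate}\label{s:bin}

At a kink we have $V\wedge V'=V\wedge(V'-V)$, whence
$$w(K)=|V\wedge V'|=\sqrt{u^2|v'-v|^2+|v\wedge v'|^2}.$$
Lemma \ref{l:sweep} and \eqref{eq:rays} give
\begin{equation}\label{eq:main}
\sum_{\rm kinks}|V\wedge V'|\le\frac12\Big(\sum_{\text{half-lines}}|Q_J|\Big)^2\le6N^2u^2,
\end{equation}
which is Theorem \ref{th:bin}. Since $E=Mu^2$, the summand in \eqref{eq:bin} equals
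$$\frac{|V\wedge V'|^2}{|V|\,|V'|}\le|V\wedge V'|.$$
As $m^2N^2u^2=ME$, Corollary \ref{c:bin} follows.\enpr

\section{The ternary estimate}\label{s:ter}

For each collision, put
$$D=|V\wedge V'\wedge V_1|=\left(u^2|(v'-v)\wedge(v_1-v)|^2+|v\wedge v'\wedge v_1|^2\right)^{1/2}.$$
Because $V+V_1=V'+V_1'$, any three of these four vectors give the same $D$. Put also
$$\Theta=D\,\frac{(|V|^2+|V'|^2+|V_1|^2+|V_1'|^2)^{1/4}}{(|V|\,|V'|\,|V_1|\,|V_1'|)^{1/2}}.$$
Then $AB/C=M^{-1/4}\Theta$, so that
\begin{equation}\label{eq:norm}
\frac{m^{3/2}}{M^{1/2}E^{3/4}}\,\frac{AB}C=\frac\Theta{(Nu)^{3/2}}.
\end{equation}
If $\Pi$ denotes the product of the three smallest of the four norms, then
\begin{equation}\label{eq:Pi}
\Theta^2\le2D^2/\Pi.
\end{equation}

\subsection{The upper bound}

Let $Q=V'-V$, and let $r,r_1$ be the distances from $V,V_1$ to the line $\R Q$. They are also the distances from $V',V_1'$ to this line. They are at least $u$, because the time component of $Q$ vanishes. Label the two spheres so that $r\ge r_1$. Then
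$$|V\wedge V'|=r|Q|,\qquad D\le rr_1|Q|,\qquad\Pi\ge rr_1^2.$$
By \eqref{eq:Pi}, $\Theta\le\sqrt{2r}\,|Q|\le\sqrt{2/u}\,|V\wedge V'|$. Now \eqref{eq:main} yields $\sum\Theta\le6\sqrt2\,N^2u^{3/2}$. With \eqref{eq:norm}, this proves Theorem \ref{th:ter}(i).\enpr

\subsection{The counterexample}

We place the spheres in a row, with gaps much smaller than the radius, and give them alternating transverse velocities. All the collisions then take place before the row has time to break up. It is convenient to fix the gaps and let $a\to\infty$. A common dilation of time and space afterwards restores any prescribed radius without changing the velocities.

Choose $\xi_1<\cdots<\xi_N$ so that the lines $\ell_j(t)=\xi_j-jt/N$ cross at pairwise distinct times
$$t_{ij}=N\,\frac{\xi_j-\xi_i}{j-i}>0,\qquad i<j.$$
This excludes only finitely many hyperplanes. Fix $T>\max t_{ij}$. Consider elastic spheres without internal energy, with centres $y_k(t)=2ak\,e_1+\eta_k(t)$ and initial data
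$$\eta_k(0)=\xi_ke_1,\qquad v_k(0)=-\frac kN\,e_1+(-1)^ke_2.$$
Here $u$ is independent of $a$, and $\frac12\le u^2\le1$. By \eqref{eq:kin}, the $\eta_k$ are bounded on $[0,T]$ independently of $a$. So for large $a$, only consecutive spheres can touch during this interval.

Put $\delta=1/(2a)$ and $\zeta_k=\eta_{k+1}-\eta_k$. The constraint $|y_{k+1}-y_k|\ge2a$ reads
$$f_k:=e_1\cdot\zeta_k+\frac\delta2\,|\zeta_k|^2\ge0.$$
When $f_k=0$, the two spheres exchange the components of their velocities along the unit vector $e_1+\delta\zeta_k$.

\paragraph{The limit motion.}
These rules still make sense for $\delta=0$. Then the $e_2$-components of the velocities never change, and $e_1\cdot\eta_k(t)$ is the $k$-th smallest of the numbers $\ell_j(t)$. There is exactly one collision at each time $t_{ij}$, and no other. In it, $v'-v=\pm\frac{j-i}Ne_1$. Since the partners are consecutive, the $e_2$-component of $v_1-v$ is $\pm2$. Hence $D\ge2u(j-i)/N$. All the vectors $V$ satisfy $\frac32\le|V|^2\le3$, so that $\Theta\ge6^{1/4}D/3\ge D/2$. Therefore
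\begin{equation}\label{eq:low}
\sum\Theta\ge\frac uN\sum_{i<j}(j-i)=\frac{N^2-1}6\,u\ge\frac18\,N^2u^{3/2}.
\end{equation}

\paragraph{Large finite radius.}
Each collision of the limit motion is transversal. A single $f_k$ vanishes, with time derivative $-(j-i)/N$ just before and $(j-i)/N$ just after. Outside small neighbourhoods of the times $t_{ij}$, all the $f_k$ are bounded below by a positive constant. The functions $f_k$ and the collision rule depend smoothly on $\delta$ and on the state. We may thus apply the implicit function theorem to one collision after another. It shows that for small $\delta>0$, the motion on $[0,T]$ has the same collisions in the same order, and that their times, the $\eta_k$ and the incoming and outgoing velocities converge to those of the limit motion. By \eqref{eq:low}, $\sum\Theta\ge\frac19N^2u^{3/2}$ when $a$ is large.

No collision occurs outside $[0,T]$. Indeed, at $t=0$ and at $t=T$,
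$$(y_l-y_k)\cdot(v_l-v_k)=2a(l-k)\,e_1\cdot(v_l-v_k)+O(1)\qquad(k<l).$$
In the limit motion, $e_1\cdot v_k$ is strictly decreasing in $k$ at $t=0$ and strictly increasing in $k$ at $t=T$. So for large $a$, all these products are negative at $t=0$ and positive at $t=T$. Under free motion, every mutual distance then grows as $t$ decreases from $0$ or increases from $T$. In view of \eqref{eq:norm}, Theorem \ref{th:ter}(ii) is proved.\enpr

\subsection{Collisions with long flights}

We need a known fact, the existence of power diagrams with prescribed volumes \cite{AHA}, and we include its proof. Let $\B$ be the closed unit ball of $\R^3$, and let $\partial\phi$ denote the subdifferential of a convex function $\phi$.

\begin{lemma}\label{l:cells}
Given finitely many points $z_i\in\R^3$ and numbers $\mu_i\ge0$ of sum $1$, there is a convex $1$-Lipschitz function $\phi$ on $\R^3$ such that $\vol\partial\phi(z_i)\ge\mu_i$ for every $i$.
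\end{lemma}

\bepr
We may discard the points of zero mass and merge equal points, adding their masses. Set
$$\psi_b(\xi)=\max_i(\xi\cdot z_i-b_i),\qquad F(b)=\frac1{\vol\B}\int_\B\psi_b(\xi)\,d\xi+\sum_i\mu_ib_i.$$
Adding a constant to all the $b_i$ does not change $F$. If $\min b_i=0$, then $F(b)\ge\sum\mu_ib_i-\max|z_i|$. Thus $F$ attains its minimum at some $b$. Let $\Omega_i\subset\B$ be the set where the maximum defining $\psi_b$ is attained at $i$. These sets overlap in null sets, so $0=\partial F/\partial b_i=\mu_i-\vol\Omega_i/\vol\B$. In particular $\vol\Omega_i\ge\mu_i$.

The function $\phi(z)=\max_{\xi\in\B}(\xi\cdot z-\psi_b(\xi))$ is convex and $1$-Lipschitz, and $\phi(z_i)\le b_i$. For $\xi\in\Omega_i$ we have $\phi(z)\ge\xi\cdot(z-z_i)+b_i$. Hence $\Omega_i\subset\partial\phi(z_i)$.
\enpr

We now prove Theorem \ref{th:long}, using the graph of Section \ref{s:graph}. Its flights are at least as long as the true ones.

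\paragraph{Concentrating a collision at one kink.}
This step is the star-triangle exchange of statics. Label the two spheres so that the longest of the four vectors is $V_1$ or $V_1'$. By \eqref{eq:rep}, the kinks satisfy $x-x_1=\sigma(V'-V)$ with $\sigma=2a/|V'-V|$. Put
$$\ell=\min(a,L),\qquad R=\max(|V|,|V'|),\qquad\tau=\frac\ell{2R},$$
$$p=x-\tau V,\qquad p'=x+\tau V',\qquad Z=\frac{p-x_1}{\tau+2\sigma},\qquad Z'=\frac{p'-x_1}{\tau+2\sigma}.$$
Direct substitution gives
\begin{equation}\label{eq:star}
V+Z=V'-Z'=\theta(p'-p),\qquad\theta=\frac\sigma{\tau(\tau+2\sigma)}>0,
\end{equation}
and $Z\wedge Z'=-\frac\tau{\tau+2\sigma}V\wedge V'$. Thus
$$\Delta:=|Z\wedge Z'\wedge V_1|=\frac D{1+2\sigma/\tau}.$$
With our labelling, $\Pi=|V|\,|V'|\min(|V_1|,|V_1'|)$. Hence $D\le\Pi$ and $D\le|V'-V|\,\Pi/R$. It follows that $D(1+2\sigma/\tau)\le(1+8a/\ell)\Pi\le9a\Pi/\ell$, and \eqref{eq:Pi} gives
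$$\frac\ell a\,\Theta^2\le18\,\Delta.$$
By \eqref{eq:norm}, it is now enough to show that, for an absolute constant $c'$,
\begin{equation}\label{eq:goal}
\sum_{\rm coll.}\sqrt\Delta\le c'(Nu)^{3/2}.
\end{equation}

\paragraph{An inequality in $\R^3$.}
Call {\em midpoint} of a half-line its point at distance $a$ from the node. Then $p$ and $p'$ lie between $x$ and the midpoints of their flights. Let $\Lambda:\R^{1+n}\to\R^3$ be linear, and set
$$\Delta_\Lambda=|\det(\Lambda Z,\Lambda Z',\Lambda V_1)|,\qquad S=\sum_{\rm coll.}\sqrt{\Delta_\Lambda},\qquad P=\sum_{\text{half-lines}}|\Lambda Q_J|.$$
We claim that $S\le P^{3/2}$, and we may assume $S>0$. To prove the claim, replace all points and vectors by their images under $\Lambda$, keeping their names.

Lemma \ref{l:cells} provides $\phi$ such that, for each collision, the set $\Omega=\partial\phi(x_1)$ has volume at least $\sqrt{\Delta_\Lambda}/S$. Choose a subgradient $g(z)\in\partial\phi(z)\subset\B$ at every $z\in\R^3$. For each collision, define
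$$W=\sum Q\cdot g(\text{midpoint of the flight}),$$
where the sum runs over its four flights, with outward vectors $Q=-V,V',-V_1,V_1'$. A bounded flight occurs in two collisions, with opposite vectors. Therefore
\begin{equation}\label{eq:W}
\sum_{\rm coll.}W\le P.
\end{equation}

Let $h(Y)=\max_{\xi\in\Omega}\xi\cdot Y$. Since $\partial\phi$ is monotone, $s\mapsto Y\cdot g(z+sY)$ is non-decreasing, and $Y\cdot g(x_1+sY)\ge h(Y)$ for $s>0$. Using these facts, \eqref{eq:star} and $(p'-p)\cdot(g(p')-g(p))\ge0$, we find
\begin{align*}
W&\ge-V\cdot g(p)+V'\cdot g(p')+h(-V_1)+h(V_1')\\
&\ge Z\cdot g(p)+Z'\cdot g(p')+h(-V_1)+h(V_1')\\
&\ge h(Z)+h(Z')+h(-V_1)+h(V_1').
\end{align*}
The last four vectors add up to zero, and $h$ is subadditive. So $W\ge h(Y)+h(-Y)\ge0$ for each of $Y=Z,Z',V_1$. In other words, the map $\xi\mapsto(\xi\cdot Z,\xi\cdot Z',\xi\cdot V_1)$ sends $\Omega$ into a cube of side $W$. Consequently
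$$W^3\ge\Delta_\Lambda\vol\Omega\ge\Delta_\Lambda^{3/2}/S.$$
Taking cube roots, summing and using \eqref{eq:W}, we get $S^{2/3}\le P$, as claimed.

\paragraph{Averaging.}
Take $\Lambda$ Gaussian. Since $\EE|\Lambda Q|^2=3|Q|^2$, the triangle inequality in $L^2$ and \eqref{eq:rays} give $(\EE P^2)^{1/2}\le6Nu$. By \eqref{eq:gauss},
$$\gamma_{3,1/2}\sum_{\rm coll.}\sqrt\Delta=\EE S\le\EE P^{3/2}\le(6Nu)^{3/2}.$$
This is \eqref{eq:goal}, and Theorem \ref{th:long} is proved.\enpr

\end{document}
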